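\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\bbF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sch}{\mathbb S}
\newcommand{\calO}{\mathcal O}
\newcommand{\bfF}{\mathbf F}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sR}{\mathsf R}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}
\title{Syzygies of Degeneracy Loci\\ --- Minimal Resolutions behind the Determinantal Formula ---}
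\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We lift the $K$-theoretic determinantal formula of Hudson--Ikeda--Matsumura--Naruse for Grassmann bundles to a locally free resolution whose terms are given by a counting rule without signs. We prove the rule for the degeneracy loci of all permutations avoiding $1432$, a class that contains the Grassmannian and the $321$-avoiding permutations. It gives every multigraded Betti number of the corresponding Schubert determinantal ideals in characteristic zero, including those that cancel in $K$-theory. Lascoux's resolution is the case of a single rank condition.
\end{abstract}

\tableofcontents

\section{Introduction}
A formula for the class of a degeneracy locus in the Grothendieck ring gives the alternating sum of the terms of a resolution of its structure sheaf. Our aim is to find the terms themselves, for the smallest possible resolution. We do this for Schubert conditions in a Grassmann bundle and for a much larger family of loci defined by two flags.

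Except in Remark \ref{rem:charp}, the base field $\bbF$ is algebraically closed of characteristic zero.

\subsection{From the determinantal formula to a resolution}\label{sec:walks}
Let $E$ be a vector bundle of rank $n$ on a smooth quasi-projective variety $X$, with a flag $E=F^0\supset F^1\supset\cdots\supset F^n=0$. Let $U$ be the tautological subbundle on $Gr_d(E)$. For a partition $\lambda$ in the $d\times(n-d)$ rectangle, put $\ell_i=\lambda_i+d-i$ and
\[
\Omega_\lambda=\{\dim(U\cap F^{\ell_i})\geq i\ \text{ for } i=1,\dots,d\}\subset Gr_d(E).
\]
Hudson, Ikeda, Matsumura and Naruse \cite[Theorem 3.10]{HIMN} extended the Damon--Kempf--Laksov formula to $K$-theory by proving that
\begin{equation}\label{eq:HIMN}
[\calO_{\Omega_\lambda}]=\det\left(\sum_{k\geq0}\binom{i-j}{k}(-1)^k\,\mathscr S_{\lambda_i+j-i+k}\big(U^\vee-(E/F^{\ell_i})^\vee\big)\right)_{1\leq i,j\leq d},
\end{equation}
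where the $\mathscr S_k$ are $K$-theoretic Segre classes.

Our refinement of (\ref{eq:HIMN}) uses three moves on partitions.
\begin{itemize}
\item[$\sC_q$:] Add a vertical strip, possibly empty. Each added box has weight $y_q$.
\item[$\sR_p$:] Remove a horizontal strip, possibly empty. Each removed box has weight $x_p$.
\item[$\sB$:] Write $\nu=(a_1,\dots,a_j\,|\,b_1,\dots,b_j)$ in Frobenius notation, so that $a_i=\nu_i-i$ and $b_i=\nu'_i-i$. If every $a_i$ is positive, replace $\nu$ by
\[
\nu^\#=(a_1-1,\dots,a_j-1\,|\,b_1+1,\dots,b_j+1)
\]
at \emph{cost} $j$. Otherwise the move is forbidden. In particular $\varnothing^\#=\varnothing$, at cost $0$.
\end{itemize}
Let $\omega$ be a word in these letters. A \emph{walk} $\gamma$ along $\omega$ starts at $\varnothing$ and performs the moves from left to right. At every stage the number of parts must not exceed the number of letters $\sB$ read so far minus the number of letters $\sR$ read so far. We write $\nu(\gamma)$ for the final partition, $\wt(\gamma)$ for the product of the weights, $c_q(\gamma)$ for the number of boxes added at $\sC_q$, and $\delta(\gamma)$ for the total cost. The \emph{homological degree} of $\gamma$ is
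\[
h(\gamma)=\sum_q c_q(\gamma)-\delta(\gamma).
\]

To $\lambda$ we attach the word
\begin{equation}\label{eq:wordlambda}
\omega_\lambda=\sB\,\sC_{\ell_1}\cdots\sC_{\ell_2+1}\;\sB\,\sC_{\ell_2}\cdots\sC_{\ell_3+1}\;\cdots\;\sB\,\sC_{\ell_d}\cdots\sC_1 .
\end{equation}
Put $L_q=F^{q-1}/F^q$ and assume that the flag splits. This can always be arranged by passing to an affine bundle over $X$, which does not change the Grothendieck ring. We show in Theorem \ref{thm:Gr} that $\calO_{\Omega_\lambda}$ has a resolution of length $|\lambda|$ whose $i$-th term is
\begin{equation}\label{eq:introGr}
\bigoplus_{\gamma:\ h(\gamma)=i}\Sch_{\nu(\gamma)}U\otimes\bigotimes_q L_q^{-c_q(\gamma)},
\end{equation}
where $\gamma$ runs over the walks along $\omega_\lambda$ and $\Sch_\nu$ is the Schur functor. This is the pullback of the minimal free resolution of the generic locus. Its Euler characteristic is (\ref{eq:HIMN}). Some of its summands cancel in the Euler characteristic and leave no trace there (Example \ref{ex:cancel}).

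\subsection{Degeneracy loci for two flags}
Let $A$ be the coordinate ring of the space of $n\times n$ matrices, graded so that the entry $(p,q)$ has weight $x_py_q$. For $w\in S_n$ put $r_w(p,q)=\#\{i\leq p\mid w(i)\leq q\}$. The matrix Schubert variety $X_w$ consists of the matrices whose northwest $p\times q$ corner has rank at most $r_w(p,q)$ for all $p,q$. It is the generic form of Fulton's degeneracy locus \cite{Ful}. We say that $w$ \emph{avoids} $1432$ if there are no $a<b<c<f$ with $w(a)<w(f)<w(c)<w(b)$.

For each such $w$ we construct a word $\omega(w)$ and prove in Theorem \ref{thm:perm} that
\begin{equation}\label{eq:introperm}
\sum_i t^i\,\ch\Tor_i^A(\bbF[X_w],\bbF)=\prod_{r_w(p,q)=0}(1+tx_py_q)\ \sum_\gamma t^{h(\gamma)}\wt(\gamma),
\end{equation}
the sum being over the walks along $\omega(w)$.

At the level of $K$-classes, (\ref{eq:HIMN}) was extended to vexillary permutations by Anderson \cite{And} and Hudson--Matsumura \cite{HM}, and to $321$-avoiding permutations by Anderson--Chen--Tarasca \cite{ACT}. For $1432$-avoiding permutations, Fan--Guo \cite{FG} gave a tableau formula for the $K$-class, and Rajchgot--Robichaux--Weigandt \cite{RRW} computed the regularity. The $K$-class is the value of (\ref{eq:introperm}) at $t=-1$. Since a $321$-avoiding permutation avoids $1432$, our result covers all the permutations treated in \cite{ACT}.

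\subsection{Earlier work on resolutions}
Lascoux \cite{Las} found the minimal resolution for one rank condition, and his approach, which builds on work of Kempf, is developed in Weyman's book \cite{Wey}. Sam \cite{Sam} constructed acyclic complexes for all permutations, but they resolve a Cohen--Macaulay module on the locus that is in general not its structure sheaf.

The closest earlier work is by Kummini, Lakshmibai, Sastry and Seshadri \cite{KLSS}. For a family of Schubert singularities corresponding to Grassmannian permutations, they express the terms of the resolution as cohomology groups of homogeneous bundles that are not completely reducible. They also give a method for computing such groups by pushing forward in stages. In the Grassmannian case, (\ref{eq:introGr}) should be viewed as a closed form of their method. The move $\sR$, which leads out of the Grassmannian case, and formula (\ref{eq:introperm}) are to our knowledge new.

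\subsection{Methods of proofs}
A word defines a tower of projective bundles, which plays the part of the Kempf--Laksov tower in \cite{HIMN}. A vector bundle over the tower maps onto the degeneracy locus, and we push forward its Koszul complex. We process the tower and the factors of the Koszul complex in the order given by the word. The key point is that the object obtained at each stage is a direct sum of shifted Schur functors of \emph{one} vector bundle. No spectral sequence intervenes, and the moves $\sC$, $\sR$ and $\sB$ are Pieri's rule, the branching rule and Bott's theorem.

\subsection{Beyond $1432$-avoiding permutations}
One would like a rule of this kind for every permutation, and we do not obtain one. Proposition \ref{prop:1432} shows that our words reach exactly the $1432$-avoiding permutations. Thus the vexillary permutations that contain $1432$ are not covered, nor are the isotropic loci of \cite{HIMN}. We also give no closed formula for the differentials. Some restriction on the characteristic is necessary (Remark \ref{rem:charp}).

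\subsection{Organization of the paper}
Section \ref{sec:pre} collects the known results that we use. In Section \ref{sec:word} we attach a locus to a word and compute its minimal resolution. Section \ref{sec:Gr} treats Grassmann bundles and recovers (\ref{eq:HIMN}). Section \ref{sec:perm} treats $1432$-avoiding permutations.

\section{Matrix Schubert varieties and Schur functors}\label{sec:pre}
\subsection{Preliminaries}\label{sec:msv}
Let $V$ have basis $v_1,\dots,v_d$, and put $V_p=\langle v_1,\dots,v_p\rangle$. Let $W=\bbF^m$ have coordinates $f_1,\dots,f_m$, and let $W\to W_q$ be the projection to the first $q$ of them. Put $M=\Hom(V,W)$ and $A=\bbF[M]=\operatorname{Sym}(V\otimes W^\vee)$. We give $v_p$ the weight $x_p$ and $f_q$ the weight $y_q$. For $\phi\in M$, let $\phi_{p,q}:V_p\to W_q$ be the induced map.

Let $\mathcal B\subset GL(V)\times GL(W)$ be the Borel subgroup preserving these two flags. We use the following facts from \cite{Ful} and \cite[Chapters 15 and 16]{MS}.
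\begin{itemize}
\item Every $\mathcal B$-orbit in $M$ contains a partial permutation matrix. Hence the irreducible closed $\mathcal B$-stable subsets are the orbit closures. They are Cohen--Macaulay.
\item If $d=m=n$ and $w\in S_n$, then $X_w$ is the orbit closure of the matrix that sends $v_p$ to the $w(p)$-th basis vector for each $p$. Its codimension is the length $\ell(w)$, and its ideal is generated by the minors expressing the rank conditions.
\item The variety $X_w$ is already defined by the conditions $\rk\phi_{p,q}\leq r_w(p,q)$ for $(p,q)$ in the diagram
\[
D(w)=\{(p,q)\mid w(p)>q,\ w^{-1}(q)>p\}.
\]
\end{itemize}

\begin{thm}[{\cite[Theorems 5.1.2 and 5.4.1]{Wey}}]\label{thm:KLW}
Let $Y$ be a smooth connected projective variety. Let $Z\subset Y\times M$ be a vector subbundle, with annihilator $\xi\subset M^\vee\otimes\calO_Y$. There is a minimal complex $\bfF_\bullet$ of graded free $A$-modules with
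\[
\bfF_i=\bigoplus_{j\geq0}H^j(Y,\wedge^{i+j}\xi)\otimes A(-i-j),\qquad H_{-i}(\bfF_\bullet)=H^i(Z,\calO_Z)\qquad(i\in\mathbb Z).
\]
If a linearly reductive group acts on the data, the complex can be taken equivariant.
\end{thm}

\begin{rem}\label{rem:cyclic}
Let $\pi:Z\to M$ be the projection. Suppose that $\bfF_i=0$ for $i<0$ and $\bfF_0=A$. Then $\bfF_\bullet$ resolves $H^0(Z,\calO_Z)$, and this module is generated by $1$. As $Z$ is reduced, the annihilator of $1$ is the ideal of the reduced variety $\pi(Z)$. So $\bfF_\bullet$ is the minimal free resolution of $\bbF[\pi(Z)]$.
\end{rem}

\subsection{Three rules for Schur functors}
Our convention is $\Sch_{(1^k)}=\wedge^k$. We write $\PP^*(G)$ for the bundle of hyperplanes in a vector bundle $G$.

\begin{lem}\label{lem:rules}
Let $G$ be a vector bundle of rank $g$, and let $\nu$ have at most $g$ parts. There are the following natural isomorphisms.
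\begin{itemize}
\item[(a)] $\Sch_\nu G\otimes\wedge^cG\cong\bigoplus_\mu\Sch_\mu G$, where $\mu$ has at most $g$ parts and $\mu/\nu$ is a vertical strip of size $c$.
\item[(b)] If $G=G'\oplus L$ with $L$ a line bundle, then $\Sch_\nu G\cong\bigoplus_\mu\Sch_\mu G'\otimes L^{|\nu/\mu|}$, where $\mu$ has at most $g-1$ parts and $\nu/\mu$ is a horizontal strip.
\item[(c)] Let $\rho$ be the projection of $\PP^*(G)$ and $G'$ the tautological hyperplane, and let $\nu$ have at most $g-1$ parts. If the move $\sB$ is allowed at $\nu$ with cost $j$, then $R\rho_*\Sch_\nu G'\cong\Sch_{\nu^\#}G\,[-j]$. If it is forbidden, then $R\rho_*\Sch_\nu G'=0$.
\end{itemize}
\end{lem}
\begin{proof}
Parts (a) and (b) are the Pieri and branching rules \cite[Section 2.3]{Wey}. For (c), apply Bott's theorem \cite[Corollary 4.1.9]{Wey} to the weight $(0,\nu_1,\dots,\nu_{g-1})$. One has to sort the sequence $(0,\nu_1-1,\nu_2-2,\dots)$. It has a repetition exactly when $\nu_i=i$ for some $i$, that is, when the move is forbidden. Otherwise the entry $0$ passes the $j$ positive entries, and the resulting weight is
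\[
(\nu_1-1,\dots,\nu_j-1,\ j,\ \nu_{j+1},\dots,\nu_{g-1})=\nu^\#.\qedhere
\]
\end{proof}

\section{The minimal resolution attached to a word}\label{sec:word}
This section proves the general form of the rule, Theorem \ref{thm:main}. The results stated in the introduction will follow by choosing suitable words.

\subsection{Degeneracy loci}
\begin{defn}
Let $0\leq e\leq d$. An \emph{admissible word} of size $(d,m,e)$ is a shuffle $\omega$ of the three words
\[
\sB^d,\qquad \sC_m\cdots\sC_2\sC_1,\qquad \sR_1\sR_2\cdots\sR_e
\]
in which every prefix has at least as many letters $\sB$ as letters $\sR$. We write $\prec$ for the order of the letters in $\omega$.
\end{defn}
Fix such a word. Let $\alpha(p)$ and $\beta(q)$ be the numbers of letters $\sB$ before $\sR_p$ and before $\sC_q$, respectively, and put $\alpha(p)=d$ for $e<p\leq d$. Then $\alpha$ is weakly increasing, $\alpha(p)\geq p$, and $\beta$ is weakly decreasing.
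\begin{defn}
The degeneracy locus of $\omega$ is the reduced subscheme
\[
X_\omega=\{\phi\in M\mid \rk\phi_{p,q}\leq\max(0,\alpha(p)-\beta(q))\ \text{ for all } p\leq d,\ q\leq m\}.
\]
\end{defn}
For $p\leq e$, the bound is the number of letters $\sB$ that come after $\sC_q$ and before $\sR_p$. The conditions with $p>e$ follow from those with $p=d$. So $X_\omega$ is stable under the reductive group
\[
H=\mathbb G_m^{\,e}\times GL(V')\times T_W,
\]
where $V'=\langle v_{e+1},\dots,v_d\rangle$, the first factor scales $v_1,\dots,v_e$, and $T_W$ is the diagonal torus of $GL(W)$. All the constructions below are $H$-equivariant.

\subsection{A tower of projective bundles}
Let $p_i$ be the number of letters $\sR$ before the $i$-th letter $\sB$. Then $p_1\leq\cdots\leq p_d$ and $p_i\leq i-1$. For $0\leq k\leq d$, let $Y_k$ be the variety of chains $D_k\subset\cdots\subset D_d=V$ with $\dim D_i=i$ and $V_{p_i}\subset D_{i-1}$ for all $i>k$. Then $Y_d$ is a point, and $Y_{k-1}=\PP^*(D_k/V_{p_k})$ over $Y_k$. We obtain a tower
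\[
Y:=Y_0\longrightarrow Y_1\longrightarrow\cdots\longrightarrow Y_d,
\]
and $Y$ consists of the complete flags with $V_p\subset D_{\alpha(p)}$ for all $p$. Pullbacks of vector bundles are left out of the notation. Put
\[
Z=\{(D_\bullet,\phi)\in Y\times M\mid f_q\circ\phi \text{ vanishes on } D_{\beta(q)}\text{ for all }q\}.
\]
This is a subbundle of $Y\times M$ with annihilator
\begin{equation}\label{eq:xi}
\xi=\bigoplus_{q=1}^m D_{\beta(q)}\otimes f_q .
\end{equation}
Because $\beta$ is weakly decreasing, the conditions defining $Z$ say that $D_{\beta(q)}\to W_q$ is zero for all $q$. In particular $Z$ is $\mathcal B$-stable.

\begin{lem}\label{lem:image}
The image of $\pi:Z\to M$ is $X_\omega$. In particular, $X_\omega$ is irreducible and Cohen--Macaulay.
\end{lem}
\begin{proof}
Let $(D_\bullet,\phi)\in Z$. Since $V_p\subset D_{\alpha(p)}$ and $D_{\beta(q)}\to W_q$ is zero, we have $\phi\in X_\omega$.

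Both sets are $\mathcal B$-stable, so for the converse we may take $\phi\in X_\omega$ to be a partial permutation matrix. Say that it sends $v_p$ to the $u(p)$-th basis vector, where $u(p)=\infty$ if $\phi(v_p)=0$. Put $\beta(\infty)=0$. Call $\tau\in S_d$ a \emph{schedule} for $u$ if
\begin{equation}\label{eq:schedule}
\beta(u(p))<\tau(p)\leq\alpha(p)\qquad(1\leq p\leq d).
\end{equation}
Let $I_p$ be the interval of integers that (\ref{eq:schedule}) allows for $\tau(p)$. Take a nonempty set $J$ of indices, and put $p=\max J$ and $q=\max u(J)$. Then
\[
|J|\leq\alpha(p)-\beta(q).
\]
For finite $q$ this follows from $|J|\leq\rk\phi_{p,q}$, and for $q=\infty$ from $|J|\leq p\leq\alpha(p)$. Taking $|J|=1$ shows that no $I_p$ is empty. If $\bigcup_{j\in J}I_j$ is an interval, the right-hand side is its cardinality. Splitting a general union into maximal intervals, we get $|J|\leq|\bigcup_{j\in J}I_j|$ for all $J$. By Hall's marriage theorem a schedule exists.

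Given a schedule, put $D_i=\langle v_p\mid\tau(p)\leq i\rangle$. The two inequalities in (\ref{eq:schedule}) give $(D_\bullet,\phi)\in Z$. The last assertion follows from Section \ref{sec:msv}.
\end{proof}

\begin{rem}\label{rem:schedule}
The proof shows that a partial permutation matrix lies in $X_\omega$ if and only if it has a schedule.
\end{rem}

\subsection{Pushforward formula}
Let $d_s$ and $e_s$ be the numbers of letters $\sB$ and $\sR$ among the first $s$ letters of $\omega$. On $Y_{d_s}$ we have $V_{e_s}\subset D_{d_s}$, so
\[
G_s=D_{d_s}/V_{e_s}
\]
is a vector bundle of rank $d_s-e_s$. Let $s(q)$ be the position of $\sC_q$ in $\omega$.

The coordinate projection $V\to V_{e_s}$ splits the inclusion $V_{e_s}\subset D_{d_s}$. Hence $D_{d_s}\cong V_{e_s}\oplus G_s$, and (\ref{eq:xi}) becomes
\begin{equation}\label{eq:split}
\xi\cong(N\otimes\calO_Y)\oplus\bigoplus_q G_{s(q)}\otimes f_q,\qquad N=\langle v_p\otimes f_q\mid \sR_p\prec\sC_q\rangle .
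\end{equation}

\begin{prop}\label{prop:push}
Let $\rho_s:Y\to Y_{d_s}$ be the projection, and put $\mathcal K_s=\bigotimes_{s(q)\leq s}\wedge^\bullet(G_{s(q)}\otimes f_q)$, a vector bundle on $Y$ placed in degree $0$. In the $H$-equivariant derived category of $Y_{d_s}$,
\[
R\rho_{s*}\mathcal K_s\cong\bigoplus_\gamma\ \Sch_{\nu(\gamma)}G_s\otimes\wt(\gamma)\,[-\delta(\gamma)].
\]
Here $\gamma$ runs over the walks along the first $s$ letters, and $\wt(\gamma)$ is regarded as a character of $H$.
\end{prop}
\begin{proof}
For $s=0$ both sides are $\calO_Y$. Assume the statement for $s-1$, and consider the $s$-th letter.

If it is $\sC_q$, then $\rho_s=\rho_{s-1}$, $G_s=G_{s-1}$ and $\mathcal K_s=\mathcal K_{s-1}\otimes\rho_s^*\wedge^\bullet(G_s\otimes f_q)$. Use the projection formula and apply Lemma \ref{lem:rules}(a) to each summand.

If it is $\sR_p$, then $\rho_s=\rho_{s-1}$ and $\mathcal K_s=\mathcal K_{s-1}$. The bundle $G_{s-1}=D_{d_s}/V_{p-1}$ contains the constant line $V_p/V_{p-1}$, which is split off by the $p$-th coordinate of $V$. Thus $G_{s-1}\cong G_s\oplus\calO\, v_p$. Apply Lemma \ref{lem:rules}(b) to each summand.

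If it is the $k$-th letter $\sB$, then $\mathcal K_s=\mathcal K_{s-1}$ and $e_s=p_k$. So $Y_{k-1}=\PP^*(G_s)$ over $Y_k$, with tautological hyperplane $G_{s-1}$. The map $\rho_s$ is $\rho_{s-1}$ followed by this projection. Push forward each summand by Lemma \ref{lem:rules}(c).
\end{proof}

\begin{lem}\label{lem:positive}
If a walk $\gamma$ is not constantly equal to $\varnothing$, then $h(\gamma)\geq1$.
\end{lem}
\begin{proof}
Let $\Phi(\nu)=\sum_i(a_i+1)$ be the number of boxes of $\nu$ on or above the diagonal. Follow the quantity $h-\Phi$ along the walk, starting from $0$. Adding $c$ boxes raises $h$ by $c$ and $\Phi$ by at most $c$. A move $\sB$ of cost $j$ lowers both by $j$. A move $\sR$ fixes $h$ and does not raise $\Phi$. So $h-\Phi$ never decreases.

If $\nu(\gamma)\neq\varnothing$, this gives $h(\gamma)\geq\Phi(\nu(\gamma))\geq1$. Otherwise some move takes a nonempty partition to $\varnothing$. That move must be an $\sR$, and it strictly increases $h-\Phi$.
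\end{proof}

\subsection{Main theorem for admissible words}
\begin{thm}\label{thm:main}
Let $\omega$ be an admissible word. For every $i$ there is an isomorphism of $H$-modules
\[
\Tor_i^A(\bbF[X_\omega],\bbF)\cong\bigoplus_\gamma\ \wedge^{i-h(\gamma)}N\otimes\Sch_{\nu(\gamma)}V'\otimes\wt(\gamma),
\]
where $\gamma$ runs over the walks along $\omega$. The summand of $\gamma$ lies in degree $i+\delta(\gamma)$. The minimal free resolution has length $\operatorname{codim}X_\omega$.
\end{thm}
\begin{proof}
At the end of the word, $Y_{d_s}$ is a point and $G_s=V/V_e\cong V'$. By (\ref{eq:split}) and Proposition \ref{prop:push},
\[
H^j(Y,\wedge^\bullet\xi)\cong\bigoplus_{\delta(\gamma)=j}\wedge^\bullet N\otimes\Sch_{\nu(\gamma)}V'\otimes\wt(\gamma).
\]
The exterior degree equals the total degree in the variables $y_q$. So the summand indexed by $\wedge^kN$ and $\gamma$ has exterior degree $k+\sum_qc_q(\gamma)$, and it contributes to $\bfF_{k+h(\gamma)}$ in Theorem \ref{thm:KLW}. Lemma \ref{lem:positive} gives $\bfF_i=0$ for $i<0$ and $\bfF_0=A$. By Remark \ref{rem:cyclic} and Lemma \ref{lem:image}, $\bfF_\bullet$ is the minimal free resolution of $\bbF[X_\omega]$. Its length is the codimension because $X_\omega$ is Cohen--Macaulay.
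\end{proof}

\begin{rem}
For $\omega=\sB^{d-r}\sC_m\cdots\sC_1\sB^r$, the locus consists of the matrices of rank at most $r$. A walk builds a partition with $j$ diagonal boxes, and then moves $r$ boxes from each arm to the corresponding leg, at cost $rj$. This is Lascoux's description \cite{Las}.
\end{rem}

\begin{rem}\label{rem:charp}
Theorem \ref{thm:main} cannot hold over all fields. Hashimoto \cite{Has} showed that the Betti numbers of determinantal ideals can depend on the characteristic.
\end{rem}

\subsection{A determinantal formula}
Let $q_i$ be the number of letters $\sC$ after the $i$-th letter $\sB$, and put
\[
g_i(z)=z^{\,i-1}\prod_{p\leq p_i}(1-x_p/z)\prod_{q\leq q_i}(1-zy_q).
\]
\begin{cor}\label{cor:det}
For every admissible word,
\[
\sum_i(-1)^i\ch\Tor_i^A(\bbF[X_\omega],\bbF)=\frac{\det\big(g_i(x_j)\big)_{1\leq i,j\leq d}}{\prod_{i<j}(x_j-x_i)} .
\]
\end{cor}
\begin{proof}
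The left-hand side is $\sum_k(-1)^k\chi(Y,\wedge^k\xi)$. Put $z_i=[D_i/D_{i-1}]$ in the torus equivariant $K$-ring of the flag variety $Fl(V)$. By (\ref{eq:xi}),
\[
\sum_k(-1)^k[\wedge^k\xi]=\prod_i\prod_{q\leq q_i}(1-z_iy_q).
\]
The subvariety $Y\subset Fl(V)$ is cut out successively, for $i=d,\dots,1$, by the regular sections $V_{p_i}\to D_i/D_{i-1}$. Hence $[\calO_Y]=\prod_i\prod_{p\leq p_i}(1-x_p/z_i)$. We therefore have to compute $\chi\big(Fl(V),\prod_iz_i^{1-i}g_i(z_i)\big)$. Weyl's character formula gives the right-hand side.
\end{proof}

\section{Resolutions in Grassmann bundles}\label{sec:Gr}
We return to the notation of Section \ref{sec:walks}. The word $\omega_\lambda$ of (\ref{eq:wordlambda}) is admissible of size $(d,\ell_1,0)$. It has $N=0$, $p_i=0$ and $q_i=\ell_i$, and
\[
X_{\omega_\lambda}=\{\phi\mid\dim\ker(V\to W_{\ell_i})\geq i\ \text{ for } i=1,\dots,d\}.
\]

\subsection{Main theorem for Grassmann bundles}
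\begin{thm}\label{thm:Gr}
Suppose that the flag $F^\bullet$ splits. Then $\calO_{\Omega_\lambda}$ has a locally free resolution of length $|\lambda|$ whose $i$-th term is \emph{(\ref{eq:introGr})}. Its Euler characteristic is the determinant \emph{(\ref{eq:HIMN})}. If $n\geq\ell_1+d$, then no locally free resolution of $\calO_{\Omega_\lambda}$ has smaller rank in any homological degree.
\end{thm}
\begin{proof}
Let $P\to Gr_d(E)$ be the $H$-torsor of trivializations of $U,L_1,\dots,L_{\ell_1}$. The map $U\to E/F^{\ell_1}=L_1\oplus\cdots\oplus L_{\ell_1}$ defines an equivariant morphism $P\to M$. Locally over $X$, it is the projection to the first $\ell_1$ columns from the product of $X$, a torus and the space of $d\times n$ matrices of rank $d$. It is therefore smooth. The preimage of $X_{\omega_\lambda}$ is thus reduced, and it equals the preimage of $\Omega_\lambda$.

Pull back the equivariant resolution of Theorem \ref{thm:main} to $P$ and descend it to $Gr_d(E)$. This gives a resolution with terms (\ref{eq:introGr}), of length $\operatorname{codim}X_{\omega_\lambda}=|\lambda|$.

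If $n\geq\ell_1+d$, there is a point with $U\subset F^{\ell_1}$. All differentials vanish there, so the resolution is minimal over the local ring of that point. This proves the last assertion.

It remains to compare Corollary \ref{cor:det} with (\ref{eq:HIMN}). Let $x_1,\dots,x_d$ be the $K$-theoretic roots of $U$, and put $y_q=[L_q^\vee]$. Let $\varpi$ be the projection of $\PP(U)$, and let $z$ be the class of its tautological line. By \cite[Proposition 2.11]{HIMN}, for $s\geq0$,
\[
\mathscr S_{s+\ell-d+1}\big(U^\vee-(E/F^\ell)^\vee\big)=\varpi_*\Big((1-z)^s\prod_{q\leq\ell}(1-zy_q)\Big).
\]
Take $\ell=\ell_i$ and $s=j-1+k$, and sum over $k$. The $(i,j)$ entry of (\ref{eq:HIMN}) becomes
\[
\varpi_*\Big(z^{i-j}(1-z)^{j-1}\prod_{q\leq\ell_i}(1-zy_q)\Big)=\sum_{l=1}^d g_i(x_l)\,\frac{(x_l^{-1}-1)^{j-1}}{\prod_{l'\neq l}(1-x_l/x_{l'})},
\]
where the right-hand side is read as a symmetric Laurent polynomial in the $x_l$. Thus the matrix is the product of $(g_i(x_l))$ with a matrix whose determinant is $\prod_{l<l'}(x_{l'}-x_l)^{-1}$, by Vandermonde's identity.
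\end{proof}

\subsection{How to compute the resolution in examples}
\begin{example}
Let $d=3$ and $\lambda=(2,1,0)$, so that $\omega_\lambda=\sB\,\sC_4\sC_3\,\sB\,\sC_2\sC_1\,\sB$. The table lists the walks by the partitions reached after each group of letters, omitting the first $\sB$.
\[
\begin{array}{cccc|c|c|c}
\sC_4\sC_3&\sB&\sC_2\sC_1&\sB&\text{sum of weights}&\delta&h\\ \hline
\varnothing&\varnothing&\varnothing&\varnothing&1&0&0\\
\varnothing&\varnothing&(2)&(1,1)&y_1y_2&1&1\\
(2)&(1,1)&(2,1)&(1,1,1)&(y_1+y_2)y_3y_4&2&1\\
\varnothing&\varnothing&(2,1)&(1,1,1)&(y_1+y_2)y_1y_2&1&2\\
(2)&(1,1)&(3,1)&(2,1,1)&y_1y_2y_3y_4&2&2\\
(2)&(1,1)&(3,3)&(2,2,2)&y_1^2y_2^2y_3y_4&3&3
\end{array}
\]
The ranks are $1,5,5,1$, and the ideal is generated by three quadrics and two cubics.
\end{example}

\begin{example}\label{ex:cancel}
Let $d=3$ and $\lambda=(7,7,2)$, so that $\omega_\lambda=\sB\,\sC_9\,\sB\,\sC_8\cdots\sC_3\,\sB\,\sC_2\sC_1$. Consider the walks of weight $y_1\cdots y_8$ that end at $(4,2,2)$.

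Before the last $\sB$, such a walk records a standard tableau of shape $(6)$, $(5,1)$, $(4,2)$ or $(3,3)$. The move is forbidden at $(4,2)$, and $(6)^\#=(5,1)$ is not contained in $(4,2,2)$. The other two shapes have five tableaux each. They give $(5,1)^\#=(4,1,1)$ at cost $1$ and $(3,3)^\#=(2,2,2)$ at cost $2$. In both cases the walk can be completed in exactly one way.

So $\Sch_{(4,2,2)}U\otimes(L_1\otimes\cdots\otimes L_8)^\vee$ occurs five times in homological degree $7$ and five times in degree $6$. Its total contribution to (\ref{eq:HIMN}) is zero.
\end{example}

\section{Resolutions for $1432$-avoiding permutations}\label{sec:perm}
In this section $d=m=n$.

\subsection{The word of a permutation}
\begin{defn}
Let $w\in S_n$. Shuffle $\sC_n\cdots\sC_1$ with $\sR_1\cdots\sR_n$ so that
\[
\sC_q\prec\sR_p\iff q\geq\min(w(1),\dots,w(p))\iff r_w(p,q)>0 .
\]
For each $i$, consider the letter $\sC_{w(i)}$ together with the letters $\sR_j$ such that $j<i$ and $w(j)>w(i)$. Insert a letter $\sB$, which we call $\sB^{(i)}$, in the gap that follows the last of them. The result is the word $\omega(w)$.
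\end{defn}
By construction,
\begin{equation}\label{eq:between}
\sC_{w(i)}\prec\sB^{(i)}\prec\sR_i .
\end{equation}
So $\omega(w)$ is admissible of size $(n,n,n)$.

\begin{prop}\label{prop:1432}
If $w$ avoids $1432$, then $X_w=X_{\omega(w)}$. If $w$ contains $1432$, then $X_w\neq X_\omega$ for every admissible word $\omega$.
\end{prop}
\begin{proof}
Suppose that $w$ avoids $1432$. If $i\leq p$ and $w(i)\leq q$, then (\ref{eq:between}) gives
\begin{equation}\label{eq:inside}
\sC_q\prec\sB^{(i)}\prec\sR_p .
\end{equation}
So the bound at $(p,q)$ in the definition of $X_{\omega(w)}$ is at least $r_w(p,q)$, and $X_w\subset X_{\omega(w)}$. For the opposite inclusion it suffices to show that the two bounds agree on $D(w)$. Let $(p,q)\in D(w)$, put $f=w^{-1}(q)>p$, and assume (\ref{eq:inside}). We must show that $w(i)\leq q$ and $i\leq p$.

Assume that $w(i)>q$. Then $\sC_{w(i)}\prec\sC_q$. So $\sB^{(i)}$ lies in the gap after $\sR_j$, where $j$ is the largest index with $j<i$ and $w(j)>w(i)$, and we have $\sC_q\prec\sR_j\prec\sR_p$. Hence $j<p$, and $w(a)\leq q$ for some $a\leq j$. Since $w(j)>q$ and $j<f$, in fact $a<j$ and $w(a)<q$. Note that $i\neq f$.
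\begin{itemize}
\item If $i<f$, the positions $a<j<i<f$ carry the pattern $1432$.
\item If $i>f$, then $j<p<i$, and the choice of $j$ gives $q<w(p)<w(i)<w(j)$. The positions $a<j<p<f$ carry the pattern $1432$.
\end{itemize}
Both cases are impossible, so $w(i)\leq q<w(p)$. If $i>p$, the definition of $\omega(w)$ would then give $\sR_p\prec\sB^{(i)}$, contrary to (\ref{eq:inside}). Hence $i\leq p$.

Now suppose that $w$ has the pattern $1432$ at the positions $a<b<c<f$, and that $X_w=X_\omega$. By Remark \ref{rem:schedule}, $w$ has a schedule $\tau$. We have
\[
\beta(w(f))\leq\beta(w(a))<\tau(a)\leq\alpha(a)\leq\alpha(b).
\]
Therefore $\tau(c)\leq\alpha(b)$ or $\tau(c)>\beta(w(f))$. In the first case, exchange the values at $b$ and $c$ in both $w$ and $\tau$. In the second case, exchange the values of $w$ at $c$ and $f$ and keep $\tau$. Either way the inequalities (\ref{eq:schedule}) remain true, so we obtain a permutation $w'$ with a schedule and with $\ell(w')<\ell(w)$. Then $X_{w'}\subset X_\omega=X_w$, which is impossible for reasons of dimension.
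\end{proof}

\subsection{Main theorem for permutations}
\begin{thm}\label{thm:perm}
Let $w\in S_n$ avoid $1432$. Then the multigraded Betti numbers of $X_w$ are given by
\[
\sum_i t^i\,\ch\Tor_i^A(\bbF[X_w],\bbF)=\prod_{r_w(p,q)=0}(1+tx_py_q)\ \sum_\gamma t^{h(\gamma)}\wt(\gamma),
\]
where $\gamma$ runs over the walks along $\omega(w)$.
\end{thm}
\begin{proof}
By Proposition \ref{prop:1432} we may apply Theorem \ref{thm:main} to $\omega(w)$. Here $V'=0$ and every walk ends at $\varnothing$. The space $N$ is spanned by the entries $(p,q)$ with $r_w(p,q)=0$.
\end{proof}

\begin{cor}
Let $\phi:\bigoplus_{p=1}^nK_p\to\bigoplus_{q=1}^nL_q$ be a map between sums of line bundles on a Cohen--Macaulay variety. Let $w$ avoid $1432$, and let $\Omega_w$ be the subscheme defined by the conditions $\rk\phi_{p,q}\leq r_w(p,q)$. If $\Omega_w$ has codimension $\ell(w)$, then $\calO_{\Omega_w}$ has a resolution of length $\ell(w)$ by sums of line bundles. Its $i$-th term is the coefficient of $t^i$ in Theorem \ref{thm:perm}, with $x_p=K_p$ and $y_q=L_q^\vee$.
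\end{cor}
\begin{proof}
Pull back the torus equivariant minimal resolution of $\bbF[X_w]$. This module is perfect and its grade is preserved, so the complex remains acyclic by \cite[Theorem 3.5]{BV}.
\end{proof}

\begin{example}
The smallest permutation that is not vexillary is $w=2143$. Its word is
\[
\omega(w)=\sC_4\,\sB\,\sC_3\sC_2\,\sB\,\sR_1\sC_1\,\sB\,\sR_2\sR_3\,\sB\,\sR_4 .
\]
There is one nonconstant walk. From $\sC_3$ to $\sR_3$ it passes through
\[
(1),\ (2),\ (1,1),\ (1),\ (2),\ (1,1),\ (1),\ \varnothing,
\]
so $\delta=2$ and $h=1$. Theorem \ref{thm:perm} gives $(1+tx_1y_1)(1+tx_1x_2x_3y_1y_2y_3)$. This agrees with the fact that $X_w$ is the complete intersection of one entry and one $3\times3$ minor.
\end{example}

\begin{thebibliography}{99}
\bibitem{And} D. Anderson, $K$-theoretic Chern class formulas for vexillary degeneracy loci, \emph{Adv. Math.} 350 (2019).
\bibitem{ACT} D. Anderson, L. Chen and N. Tarasca, $K$-classes of Brill--Noether loci and a determinantal formula, \emph{Int. Math. Res. Not.} (2022).
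\bibitem{BV} W. Bruns and U. Vetter, \emph{Determinantal Rings}, Lecture Notes in Math. 1327, Springer, 1988.
\bibitem{FG} N. J. Y. Fan and P. L. Guo, Set-valued Rothe tableaux and Grothendieck polynomials, \emph{Adv. in Appl. Math.} 128 (2021).
\bibitem{Ful} W. Fulton, Flags, Schubert polynomials, degeneracy loci, and determinantal formulas, \emph{Duke Math. J.} 65 (1992).
\bibitem{Has} M. Hashimoto, Determinantal ideals without minimal free resolutions, \emph{Nagoya Math. J.} 118 (1990).
\bibitem{HIMN} T. Hudson, T. Ikeda, T. Matsumura and H. Naruse, Degeneracy loci classes in $K$-theory --- determinantal and Pfaffian formula, \emph{Adv. Math.} 320 (2017); arXiv:1504.02828.
\bibitem{HM} T. Hudson and T. Matsumura, Vexillary degeneracy loci classes in $K$-theory and algebraic cobordism, \emph{European J. Combin.} 70 (2018).
\bibitem{KLSS} M. Kummini, V. Lakshmibai, P. Sastry and C. S. Seshadri, Free resolutions of some Schubert singularities, \emph{Pacific J. Math.} 279 (2015).
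\bibitem{Las} A. Lascoux, Syzygies des vari\'et\'es d\'eterminantales, \emph{Adv. Math.} 30 (1978).
\bibitem{MS} E. Miller and B. Sturmfels, \emph{Combinatorial Commutative Algebra}, Grad. Texts in Math. 227, Springer, 2005.
\bibitem{RRW} J. Rajchgot, C. Robichaux and A. Weigandt, Castelnuovo--Mumford regularity of ladder determinantal varieties and patches of Grassmannian Schubert varieties, \emph{J. Algebra} 617 (2023).
\bibitem{Sam} S. V. Sam, Schubert complexes and degeneracy loci, \emph{J. Algebra} 337 (2011).
\bibitem{Wey} J. Weyman, \emph{Cohomology of Vector Bundles and Syzygies}, Cambridge Tracts in Math. 149, Cambridge University Press, 2003.
\end{thebibliography}
\end{document}
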